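\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{An elementary proof of exponential convergence to equilibrium\\ for the $d$-dimensional East model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-dimensional East model is a kinetically constrained model in which a site may resample its spin only when one of its $d$ lower neighbors is at zero. Mar\^ech\'e proved in 2019 that it converges to equilibrium exponentially fast, using occupation time estimates and the spectral gap of the one-dimensional model. We give a short proof that needs only the graphical construction and the Markov property. It also extends the convergence at time $t$ from boxes of side of order $t^{1/d}$ to boxes of side of order $t$.
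\end{abstract}

\section{Introduction}

In a kinetically constrained model (KCM), the sites of a lattice carry spins 0 or 1, and each spin is resampled at rate 1 provided a local constraint, which asks for zeros nearby, is satisfied. These models come from the physics of glasses; see \cite{HT} for an overview. They are not attractive and they have blocked configurations, so few general tools describe their evolution far from equilibrium.

The East model \cite{JE} is the KCM on $\Z$ whose constraint is that the left neighbor is at zero. Its spectral gap is positive \cite{AD,CMRT}, and this was used in \cite{CMST} to prove exponential convergence out of equilibrium. For its $d$-dimensional version \cite{BG}, Chleboun, Faggionato and Martinelli \cite{CFM} obtained a stretched exponential bound, and Mar\^ech\'e \cite{M} an exponential one. The recent results on oriented KCMs in \cite{C,LS} concern facilitating or equilibrium boundary conditions, and they also rest on a spectral gap.

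The proof in \cite{M} first finds a site that spends a time of order $t$ at zero. It transfers this property to the origin by applying an occupation time estimate of \cite{CFM} in each coordinate direction. It concludes with an $L^2$ bound under time-dependent boundary conditions, a comparison of spectral gaps, and the positivity of the one-dimensional gap. This last stage loses a factor exponential in the volume of the box under observation, whose side is therefore limited to order $t^{1/d}$.

In this article, we prove the theorem of \cite{M} with no occupation times and no spectral theory, for boxes of side of order $t$. We follow a single quantity, the distance $D$ from a site to the nearest zero below it. In one unit of time, $D$ decreases with probability bounded away from zero. Over a time interval \emph{of any length}, its increase has a geometric tail. We can thus afford to wait until a decrease is almost certain, and this makes an exponential function of $D$ contract on average. It follows that each site is soon updated, which is enough for convergence.

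Our first two lemmas are variants of known facts, and we prove them in full. That updated spins are at equilibrium is used in \cite{CM,CFM,M}, and the distance to equilibrium of the North-East model is bounded by first update times in \cite{LS}. The geometric tail is essentially Lemma 4.1 of \cite{CFM}, obtained there with the distinguished zero of \cite{AD}. We derive it by conditioning on diagonal hyperplanes, an idea taken from Section 3.1 of \cite{M}. An exponential of the distance to the nearest zero served as a Lyapunov function in \cite{BCMRT}, for the Fredrickson--Andersen model at high density of zeros, and drift conditions at state-dependent times are classical \cite{MT}. What appears to be new is that the geometric tail yields such a drift condition at every density (Lemma \ref{lem_drift}).

Section \ref{sec_notations} contains the notations and the statements. The convergence to equilibrium is proved in Section \ref{sec_thm}, and the decay of the persistence function in Section \ref{sec_cor}.

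\section{Notations and results}\label{sec_notations}

The dimension $d\geq1$ and the parameter $p\in\,]0,1[$ are fixed throughout. As in \cite{M}, the dependence of constants on $d$ is left implicit. We write $\N=\{0,1,\dots\}$, and $e_1,\dots,e_d$ for the canonical basis. For sites $x,y\in\Z^d$, $y\leq x$ means that $y_i\leq x_i$ for all $i$. A configuration is an element of $\{0,1\}^{\Z^d}$, and $\mu$ is the product Bernoulli$(p)$ measure on configurations. For a real function $f$ of the configuration, $\mathrm{supp}(f)\subset\Lambda$ means that $f$ depends only on the spins in $\Lambda$. For $\ell\geq0$ we set
\[
\Lambda(\ell)=\{0,\dots,\lfloor\ell\rfloor\}^d\setminus\{0\}.
\]

Each site $x$ carries a \emph{clock}, which is a Poisson process of rate 1 with rings $t_{x,1}<t_{x,2}<\cdots$, and \emph{coins} $B_{x,0},B_{x,1},\dots$ with law Bernoulli$(p)$. All clocks and coins are independent. The East dynamics $(\eta_t)_{t\geq0}$ evolves as follows: if some $x-e_i$ is at zero at time $t_{x,n}$, then the spin at $x$ is set to $B_{x,n}$, and we say that $x$ is \emph{updated}. The spare coin $B_{x,0}$ plays no role in the dynamics. This is the usual graphical construction, and it defines a Markov process (see Section 4.3 of \cite{S}). We use $\PP_\eta,\EE_\eta$ when the initial configuration is $\eta$, and $\PP_\nu$ when it has law $\nu$. The time of the first update at $x$ is denoted by $\tau_x$.

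The construction is \emph{oriented}: the trajectory of the spin at $x$ is determined by the initial spins, clocks and coins of the sites $y\leq x$. The update times at $x$ are determined by the clock of $x$ and the trajectories at the sites $x-e_i$. In particular, they depend neither on the coins of $x$ nor on its initial spin.

Following \cite{M}, we consider initial laws $\nu$ that satisfy
\[
(\mathcal C):\quad\exists\,a,A>0,\ \forall\,\ell\geq0,\quad
\nu\big(\eta\equiv1\text{ on }\{-\lfloor\ell\rfloor,\dots,0\}^d\big)\leq Ae^{-a\ell}.
\]
Examples are the Dirac mass at any configuration with a zero in $(-\N)^d$, and the product Bernoulli$(p')$ measures with $p'<1$.

\begin{theorem}\label{thm}
There is $\chi=\chi(p)\in\,]0,1]$ with the following property. If $\nu$ satisfies $(\mathcal C)$, there are $c_1,C_1>0$, depending only on $p$ and $\nu$, such that for all $t\geq0$ and all $f$ with $\mathrm{supp}(f)\subset\Lambda(\chi t)$,
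\[
\int\big|\EE_\eta(f(\eta_t))-\mu(f)\big|\,\mathrm d\nu(\eta)\leq C_1\|f\|_\infty e^{-c_1t}.
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{M} is this statement with $\Lambda(\chi t^{1/d})$ in place of $\Lambda(\chi t)$. It is contained in Theorem \ref{thm}, because $\Lambda(\chi t^{1/d})$ is empty for $t<1$ and is a subset of $\Lambda(\chi t)$ for $t\geq1$.
\end{remark}

The proof also controls the persistence function $F_{\nu,x}(t)=\PP_\nu(\tau_x>t)$.

\begin{corollary}\label{cor}
Let $\chi$ be as in Theorem \ref{thm} and let $\nu$ satisfy $(\mathcal C)$. There are $c_2,C_2>0$, depending only on $p$ and $\nu$, such that $F_{\nu,x}(t)\leq C_2e^{-c_2t}$ for all $t\geq0$ and $x\in\Lambda(\chi t)$.
\end{corollary}

\section{Proof of Theorem \ref{thm}}\label{sec_thm}

We first bound the distance to equilibrium by the probability that some site has not been updated (Section \ref{sub_comparison}). We then show that the nearest zero is unlikely to recede far (Section \ref{sub_zero}), and deduce that first update times have exponential tails (Section \ref{sub_update}). A union bound completes the proof (Section \ref{sub_end}).

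\subsection{Comparing $\eta_t$ with a configuration at equilibrium}\label{sub_comparison}

Fix an initial configuration $\eta$ and a time $t\geq0$. Let $n_x$ be the index of the last ring that updates $x$ in $[0,t]$, with $n_x=0$ if there is none, and set
\[
\zeta(x)=B_{x,n_x}.
\]
Thus $\zeta(x)=\eta_t(x)$ whenever $\tau_x\leq t$. For $k\in\Z$, let $H_k=\{x\in\Z^d\,|\,x_1+\dots+x_d=-k\}$. Let $\F_k$ be the $\sigma$-algebra generated by all the clocks and by the coins of the sites of $\bigcup_{j>k}H_j$. By orientation, $n_x$ is $\F_k$-measurable for $x\in H_j$, $j\geq k$. Hence $\zeta(x)$ is $\F_k$-measurable for $x\in H_j$, $j>k$.

\begin{lemma}\label{lem_coins}
Conditionally on $\F_k$, the variables $\zeta(x)$, $x\in H_k$, are independent with law Bernoulli$(p)$. Moreover, $\zeta$ has law $\mu$.
\end{lemma}

\begin{proof}
The coins of the sites of $H_k$ are independent of $\F_k$, and $\zeta$ selects one of them at each site by means of an $\F_k$-measurable index. This proves the first claim. A finite set of sites meets finitely many $H_k$, and conditioning on the corresponding $\F_k$, by increasing $k$, gives the second.
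\end{proof}

Consequently, if $\Lambda$ is finite and $\mathrm{supp}(f)\subset\Lambda$,
\begin{equation}\label{eq_comparison}
\big|\EE_\eta(f(\eta_t))-\mu(f)\big|=\big|\EE_\eta\big(f(\eta_t)-f(\zeta)\big)\big|
\leq2\|f\|_\infty\sum_{x\in\Lambda}\PP_\eta(\tau_x>t).
\end{equation}

\subsection{Keeping a zero close to the origin}\label{sub_zero}

For $k\in\N$, let $L_k=H_k\cap(-\N)^d$. The $\ell^1$ distance from the origin to the nearest zero in $(-\N)^d$ is
\[
D(\eta)=\inf\{k\in\N\,|\,\eta\text{ has a zero in }L_k\}\in\N\cup\{\infty\}.
\]

\begin{lemma}\label{lem_tail}
If $D(\eta)<\infty$, then $\PP_\eta\big(D(\eta_t)\geq D(\eta)+k\big)\leq p^k$ for all $t\geq0$ and $k\in\N$.
\end{lemma}

\begin{proof}
We may take $k\geq1$. Write $m=D(\eta)$ and suppose that $D(\eta_t)\geq m+k$, so that $\eta_t\equiv1$ on $L_m,\dots,L_{m+k-1}$. Then each of these sets contains a site updated in $[0,t]$. For $L_m$, any of its initial zeros is such a site. If $y\in L_j$ is updated in $[0,t]$ and $j+1<m+k$, then some $y-e_i\in L_{j+1}$ is at zero at the time of that update and at one at time $t$, so it too is updated in $[0,t]$.

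Therefore the event
\[
\mathcal A_j=\{L_j\text{ contains a site updated in }[0,t],\text{ and }\zeta=1\text{ at every such site}\}
\]
occurs for all $m\leq j<m+k$. The set of updated sites of $L_j$ is $\F_j$-measurable, so Lemma \ref{lem_coins} gives $\PP_\eta(\mathcal A_j\,|\,\F_j)\leq p$. The events $\mathcal A_{j+1},\mathcal A_{j+2},\dots$ belong to $\F_j$. Conditioning on $\F_m,\F_{m+1},\dots$ in turn, we get $\PP_\eta(\mathcal A_m\cap\dots\cap\mathcal A_{m+k-1})\leq p^k$.
\end{proof}

\subsection{Proving that sites are updated quickly}\label{sub_update}

\begin{proposition}\label{prop}
There is $c=c(p)>0$ such that, whenever $y\leq x$, $y\neq x$ and $\eta(y)=0$,
\[
\PP_\eta(\tau_x>t)\leq2\,p^{-\|x-y\|_1/2}\,e^{-ct}\qquad\text{for all }t\geq0.
\]
\end{proposition}

Set $r=\sqrt p$ and $\beta=(2+r)/3<1$. The proposition follows by iterating the next lemma, which we prove just afterwards.

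\begin{lemma}\label{lem_drift}
There is an integer $T=T(p)\geq1$ such that, for each $\eta$ with $1\leq D(\eta)<\infty$, the chain $(\eta_n)_{n\in\N}$ has a stopping time $\rho\leq T$ satisfying
\[
\EE_\eta\big(r^{-D(\eta_\rho)}\big)\leq\beta\,r^{-D(\eta)}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
For $j\in\N$, let $u_j(\eta)=\PP_\eta(\eta_n(0)=1\text{ for }n=0,1,\dots,jT)$. We show by induction on $j$ that
\[
u_j(\eta)\leq\beta^jr^{-D(\eta)}\qquad\text{for every }\eta.
\]
This is clear if $j=0$, if $D(\eta)=\infty$, or if $D(\eta)=0$, in which case $u_j(\eta)=0$. For $1\leq D(\eta)<\infty$, take $\rho$ as in Lemma \ref{lem_drift}. Since $\rho\leq T$, the Markov property at time $\rho$ and the bound for $u_j$ give
\[
u_{j+1}(\eta)\leq\EE_\eta\big(u_j(\eta_\rho)\big)\leq\beta^j\,\EE_\eta\big(r^{-D(\eta_\rho)}\big)\leq\beta^{j+1}r^{-D(\eta)},
\]
which completes the induction.

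Now let $x,y,\eta$ be as in the statement. By translation we may assume $x=0$. Since $\tau_0$ does not depend on $\eta(0)$ and $y\neq0$, we may also assume $\eta(0)=1$. The origin then stays at one until $\tau_0$, and $D(\eta)\leq\|y\|_1$, so
\[
\PP_\eta(\tau_0>t)\leq u_{\lfloor t/T\rfloor}(\eta)\leq\beta^{t/T-1}\,p^{-\|y\|_1/2}.
\]
As $\beta^{-1}\leq2$, the result holds with $c=\ln(1/\beta)/T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_drift}]
Let $\delta=(1-p)e^{-2}$. Every configuration $\sigma$ with $1\leq D(\sigma)<\infty$ satisfies
\begin{equation}\label{eq_step}
\PP_\sigma\big(D(\eta_1)\leq D(\sigma)-1\big)\geq\delta.
\end{equation}
Indeed, let $y\in L_{D(\sigma)}$ be a zero of $\sigma$. As $y\neq0$, some $z=y+e_i$ lies in $L_{D(\sigma)-1}$. With probability $\delta$, the clock of $y$ does not ring in $[0,1]$, the clock of $z$ rings exactly once in $[0,1]$, and $B_{z,1}=0$. In that case $\eta_1(z)=0$.

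We choose a positive integer $K$, and then a positive integer $N$, both depending only on $p$, such that
\[
\sum_{j\geq K}r^j\leq\frac{1-r}3\qquad\text{and}\qquad\frac{(r\delta)^{-K}}N\leq\frac{1-r}3,
\]
and we set $T=NK$. Given $\eta$ with $1\leq D(\eta)<\infty$, define
\[
X_n=D(\eta_n)-D(\eta),\qquad S=\inf\{n\in\N\,|\,X_n<0\}.
\]
The $N$ events $\{n<S\leq n+K\}$, for $n=0,K,\dots,(N-1)K$, are disjoint. We fix one of these values of $n$ for which the event has probability at most $1/N$, and we take $\rho=\min(S,n)\leq T$.

If $S>n$ and $X_n<K$, then at most $K$ consecutive decreases make $X$ negative. Moreover, (\ref{eq_step}) applies to each of these steps, because $D\geq1$ as long as $X\geq0$. By the Markov property,
\[
\delta^K\,\PP_\eta(S>n,\,X_n<K)\leq\PP_\eta(n<S\leq n+K)\leq\frac1N.
\]
On the other hand, Lemma \ref{lem_tail} shows that $X_n$ is almost surely finite and that $\PP_\eta(X_n=j)\leq r^{2j}$ for $j\in\N$. Finally, $X_\rho\leq-1$ if $S\leq n$, while $X_\rho=X_n$ if $S>n$. Hence
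\[
\EE_\eta\big(r^{-X_\rho}\big)\leq r+r^{-K}\,\PP_\eta(S>n,\,X_n<K)+\sum_{j\geq K}r^{-j}r^{2j}
\leq r+\frac{1-r}3+\frac{1-r}3=\beta.\qedhere
\]
\end{proof}

\subsection{Ending the proof of Theorem \ref{thm}}\label{sub_end}

With $c$ as in Proposition \ref{prop}, set $\chi=\min\big(1,\frac{c}{2d\ln(1/p)}\big)$. Let $t\geq0$, and let $\mathcal Z$ be the set of configurations with a zero in $\{-\lfloor\chi t\rfloor,\dots,0\}^d$. Condition $(\mathcal C)$ gives $\nu(\mathcal Z^c)\leq Ae^{-a\chi t}$.

If $y$ is such a zero and $x\in\Lambda(\chi t)$, then $y\leq x$, $y\neq x$ and $\|x-y\|_1\leq2d\chi t$. Proposition \ref{prop} therefore yields
\begin{equation}\label{eq_box}
\PP_\eta(\tau_x>t)\leq2p^{-d\chi t}e^{-ct}\leq2e^{-ct/2}\qquad\text{for all }\eta\in\mathcal Z,\ x\in\Lambda(\chi t).
\end{equation}
Let $\mathrm{supp}(f)\subset\Lambda(\chi t)$, a set with at most $(1+t)^d$ sites. We use (\ref{eq_comparison}) and (\ref{eq_box}) on $\mathcal Z$, and the trivial bound $2\|f\|_\infty$ on $\mathcal Z^c$, to obtain
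\[
\int\big|\EE_\eta(f(\eta_t))-\mu(f)\big|\,\mathrm d\nu(\eta)
\leq2\|f\|_\infty\Big(Ae^{-a\chi t}+2(1+t)^de^{-ct/2}\Big).
\]
This is Theorem \ref{thm}, with $c_1=\min(a\chi,c/4)$ and $C_1=2A+4\sup_{s\geq0}(1+s)^de^{-cs/4}$.\qed

\begin{remark}
The positivity of the spectral gap, an input of the proof in \cite{M}, is here a consequence. Under $\mu$, the least $n\geq1$ with $\eta(x-ne_1)=0$ is geometric, so $p^{-n/2}$ is integrable. By (\ref{eq_comparison}) and Proposition \ref{prop}, the stationary autocovariance of every local function is then $O(e^{-ct})$. Reversibility, the spectral theorem and the density of local functions in $L^2(\mu)$ show that the gap is at least $c$. As $p\to1$, this bound is much weaker than those of \cite{AD,CMRT}; we have not tried to optimize the constants.
\end{remark}

\section{Proof of Corollary \ref{cor}}\label{sec_cor}

Let $t\geq0$ and $x\in\Lambda(\chi t)$. Integrating (\ref{eq_box}) against $\nu$ gives
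\[
F_{\nu,x}(t)\leq\nu(\mathcal Z^c)+2e^{-ct/2}\leq Ae^{-a\chi t}+2e^{-ct/2},
\]
so we may take $c_2=\min(a\chi,c/2)$ and $C_2=A+2$.\qed

\end{document}
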